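\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dee}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Sharp threshold and universal critical behavior\\
for a one-dimensional Stefan problem\\ with a nonlinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-phase Stefan problem on an interval with heat flux $u^p$, $p>1$, at the fixed end.
We prove that every ray of initial functions contains exactly one point separating exponential decay from finite-time blow-up.
The free boundary of the threshold solution is asymptotic to $(\frac{2p-1}{p-1}t)^{(p-1)/(2p-1)}$,
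which settles a conjecture of Araya and Ishige.
Threshold solutions have a common asymptotic expansion to all orders,
and any two of them agree, after a time shift, up to a stretched exponential error.
We also determine how the blow-up time and the final position of the free boundary diverge as the data approach the threshold.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
This paper is concerned with the free boundary problem
\begin{equation}
\tag{P}\label{P}
\left\{
\begin{array}{ll}
u_t=u_{xx}, & t>0,\ 0<x<s(t),\\[2pt]
-u_x(t,0)=u(t,0)^p, & t>0,\\[2pt]
u(t,s(t))=0,\quad s'(t)=-u_x(t,s(t)),\qquad & t>0,\\[2pt]
s(0)=s_0,\quad u(0,x)=\varphi(x), & 0\le x\le s_0,
\end{array}
\right.
\end{equation}
where $p>1$ and the initial data belong to
$$
W:=\{(s_0,\varphi)\,:\,s_0>0,\ \varphi\in{\rm Lip}([0,s_0]),\ \varphi\ge0,\ \varphi\not\equiv0,\ \varphi(s_0)=0\}.
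$$
Here $u$ is the temperature of a liquid layer which is heated by a reaction at the wall $x=0$ and melts the ice beyond $x=s(t)$.
Problem~\eqref{P} has a unique maximal solution.
We denote its existence time by $T\in(0,\infty]$, put $S:=\lim_{t\nearrow T}s(t)$, and extend $u(t)$ by zero to $x>s(t)$.
We say that the solution
\begin{itemize}
\item[(a)] is \emph{fast} if $T=\infty$, $S<\infty$, and $\|u(t)\|_{L^\infty}$ decays exponentially;
\item[(b)] is \emph{slow} if $T=\infty$ and $S=\infty$;
\item[(c)] \emph{blows up} if $T<\infty$.
\end{itemize}
A subscript $\lambda>0$ refers to the solution with initial data $(s_0,\lambda\varphi)$. Throughout the paper,
$$
m:=\frac1{p-1},\qquad
\ell(t):=\big((m+2)t\big)^{\frac1{m+2}}=\left(\frac{2p-1}{p-1}\,t\right)^{\frac{p-1}{2p-1}}.
$$

Our starting point is the work of Araya and Ishige \cite{AI}.
Their main result \cite[Theorem~1.2]{AI} gives numbers $0<\lambda_*\le\lambda^*<\infty$ such that
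$(s_\lambda,u_\lambda)$ is fast for $\lambda<\lambda_*$, is slow for $\lambda_*\le\lambda\le\lambda^*$, and blows up for $\lambda>\lambda^*$.
For the slow solutions they showed that
$$
\|u(t)\|_{L^\infty}\to0,\qquad s(t)=o(t^{1/2}),\qquad \liminf_{t\to\infty}s(t)^m\|u(t)\|_{L^\infty}>0,
$$
and that $\liminf_{t\to\infty}s(t)/\ell(t)>0$ if $\varphi$ is $C^1$ and nonincreasing \cite[Theorem~1.3]{AI}.
They conjectured that this lower bound needs no monotonicity and that $\limsup_{t\to\infty}s(t)/\ell(t)<\infty$.
Their theorem also leaves open whether $\lambda_*=\lambda^*$.

A trichotomy of this kind was first found for the Stefan problem with an interior source $u^p$ in \cite{FS,GST,S}.
For Stefan problems with bistable or combustion nonlinearities, sharp thresholds and the speed of transition solutions are studied in \cite{DL,DLZ,LMPZ}.
For the boundary condition in \eqref{P} on a fixed half-line there is a sharp threshold when $p>2$, and the threshold solution decays like $t^{-m/2}$; see \cite{IK}.

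Our first theorem shows that the threshold is sharp, and proves both parts of the conjecture with the exact constant.

\begin{theorem}\label{T1}
Let $p>1$ and $(s_0,\varphi)\in W$. There exists $\lambda_*\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[{\rm(1)}] If $0<\lambda<\lambda_*$, then $(s_\lambda,u_\lambda)$ is fast.
\item[{\rm(2)}] If $\lambda=\lambda_*$, then $(s,u)=(s_\lambda,u_\lambda)$ is slow, and
$$
\lim_{t\to\infty}\frac{s(t)}{\ell(t)}=1,\qquad
\lim_{t\to\infty}\,\sup_{0\le y\le1}\big|s(t)^mu(t,s(t)y)-(1-y)\big|=0.
$$
In particular, $\|u(t)\|_{L^\infty}\sim\big(\frac{2p-1}{p-1}t\big)^{-1/(2p-1)}$.
\item[{\rm(3)}] If $\lambda>\lambda_*$, then $(s_\lambda,u_\lambda)$ blows up.
\end{itemize}
\end{theorem}

The second theorem shows that, to all algebraic orders, a slow solution depends on its initial data only through a time shift.
Define $\kappa>0$, $\omega\in(\pi,3\pi/2)$, and $c_*>0$ by
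$$
\kappa\coth\kappa=p,\qquad \omega\cot\omega=p,\qquad c_*:=\frac{m^2-m+1}{3}.
$$

\begin{theorem}\label{T2}
{\rm(1)} There exist polynomials $\Phi_0,\Phi_1,\dots$, depending only on $p$, such that every slow solution satisfies
\begin{equation}\label{expansion}
\Big\|s(t)^mu(t,s(t)\,\cdot)-\sum_{j=0}^ns(t)^{-jm}\Phi_j\Big\|_{C^1([0,1])}=O\big(s(t)^{-(n+1)m}\big)
\quad\mbox{as $t\to\infty$}
\end{equation}
for every $n\ge0$. Here $\Phi_0=1-y$ and
$\Phi_1=-c_*(1-y)+\frac12(1-y)^2-\frac{m+1}6(1-y)^3$. Moreover,
\begin{equation}\label{twoterm}
s(t)=\ell(t)-\Big(\frac{c_*}2+o(1)\Big)\ell(t)^{1-m}.
\end{equation}
{\rm(2)} For any two slow solutions $(s,u)$ and $(\tilde s,\tilde u)$ there exists $t_*\in\mathbb R$ such that, for every $\nu<\omega^2$,
$$
|s(t)-\tilde s(t+t_*)|+\|u(t)-\tilde u(t+t_*)\|_{L^\infty}
=O\big(e^{-(p-1)\nu\,\ell(t)^m}\big)\quad\mbox{as $t\to\infty$}.
$$
\end{theorem}

Note that $\ell(t)^m$ is a constant multiple of $t^{1/(2p-1)}$.
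The third theorem describes the solutions on both sides of the threshold. Put
\begin{equation}\label{beta}
\beta:=m-\frac12+c_*\kappa^2+\frac{6(p^2-\kappa^2)+p(1-2m)\kappa^2}{3\big(\kappa^2-p(p-1)\big)}.
\end{equation}
The denominator is positive by \eqref{psinorm} below.

\begin{theorem}\label{T3}
Let $(s_0,\varphi)\in W$, and set
$$
L:=\log\frac1{|\lambda-\lambda_*|},\qquad \mathcal R(\lambda):=\frac{mL-\beta\log L}{\kappa^2}.
$$
There exist $b_-,b_+,b\in\mathbb R$ such that
\begin{align*}
S_\lambda^{\frac1{p-1}}&=\mathcal R(\lambda)+b_\pm+o(1) &&\mbox{as $\lambda\to\lambda_*\pm0$},\\
\Big(\frac{2p-1}{p-1}\,T_\lambda\Big)^{\frac1{2p-1}}&=\mathcal R(\lambda)+b+o(1) &&\mbox{as $\lambda\to\lambda_*+0$}.
\end{align*}
The differences $b_+-b_-$ and $b-b_+$ depend only on $p$.
\end{theorem}

\begin{remark}
(1) To leading order, Theorem~\ref{T3} says that
$$
S_\lambda\sim\left(\frac{L}{(p-1)\kappa^2}\right)^{p-1},\qquad
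T_\lambda\sim\frac{p-1}{2p-1}\left(\frac{L}{(p-1)\kappa^2}\right)^{2p-1}.
$$
We do not obtain closed formulas for $b_\pm$ and $b$.

(2) Sharpness is not restricted to rays.
All other initial data lying above those of a slow solution lead to blow-up, and all other data lying below them lead to fast solutions.
See Proposition~\ref{unordered}.
\end{remark}

The proofs rest on the observation that a solution blows up as soon as $|u_x(t,\cdot)|$ attains its maximum at the wall,
because it then lies above a linear stationary solution.
Hence $\|u_x(t)\|_{L^\infty}$ is nonincreasing for every global solution.
Together with the energy identity, this gives the scale-invariant bound $\|u_x(t)\|_{L^\infty}\le Cs(t)^{-m-1}$ for slow solutions.
After rescaling to the unit interval, they converge to the equilibrium $1-y$, which has exactly one unstable direction.
Theorems~\ref{T2} and~\ref{T3} follow from an analysis near this equilibrium.
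The ordering of the family $(s_\lambda,u_\lambda)$ shows that a change of $\lambda$ does excite the unstable direction.

From \cite{AI} we use only the local theory recalled in Proposition~\ref{local}.
Several tools are classical: Kruzhkov's doubling of the space variable \cite{Kr}, a test function argument in the spirit of Kaplan \cite{Ka},
and the weighted estimates of invariant manifold theory \cite{He}.
Rescaling by the free boundary, followed by a spectral decomposition, was used for the radial Stefan problem by Had\v zi\'c and Rapha\"el \cite{HR}.

Section~2 contains the local theory, the rescaled problem, and linear estimates.
Section~3 treats blow-up, and Section~4 treats global solutions.
The three theorems are proved in Section~5.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The letters $C$ and $c$ stand for positive constants whose values may change, and $a\asymp b$ means $cb\le a\le Cb$.
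For a solution of \eqref{P} we put
$$
N(t):=\|u_x(t)\|_{L^\infty},\quad H(t):=s(t)+\|u(t)\|_{L^1},\quad
E(t):=\frac12\|u_x(t)\|_{L^2}^2-\frac{u(t,0)^{p+1}}{p+1},
$$
where the norms are taken over $(0,s(t))$.
The following facts are taken from \cite[(1.3), Propositions~2.1 and 2.3--2.5, Lemmas~2.1 and~2.2]{AI}.

\begin{proposition}\label{local}
Let $(s_0,\varphi)\in W$.
\begin{itemize}
\item[{\rm(1)}] Problem \eqref{P} has a unique maximal classical solution, continuous up to $t=0$.
For $t>0$ we have $s'(t)>0$ and $u(t)>0$ in $(0,s(t))$. If $T<\infty$, then $u(t,0)\to\infty$ as $t\nearrow T$.
\item[{\rm(2)}] If $(\tilde s_0,\tilde\varphi)\in W$, $s_0\le\tilde s_0$, and $\varphi\le\tilde\varphi$,
then $T\ge\tilde T$, and $s\le\tilde s$, $u\le\tilde u$ for $t<\tilde T$.
\item[{\rm(3)}] For $0<t<T$ we have $H'(t)=u(t,0)^p$ and $E'(t)=-\|u_{xx}(t)\|_{L^2}^2-\frac12s'(t)^3$.
\item[{\rm(4)}] If $\varphi\le M(s_0-x)$ on $[0,s_0]$ and $u(t,0)^p\le M$ for $t\le t_1$, then $u\le M(s(t)-x)$ on $[0,s(t)]$ for $t\le t_1$.
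\end{itemize}
\end{proposition}

By Hopf's lemma, $u(t,0)>0$ for $t>0$. By parabolic regularity \cite{LSU}, $s$ and $u$ are smooth up to the lateral boundary for $t>0$.
Integration by parts gives the classical moment identity
\begin{equation}\label{moment}
\frac{\dee}{\dee t}\left(\frac{s(t)^2}2+\int_0^{s(t)}xu\,\dee x\right)=u(t,0).
\end{equation}
It implies
\begin{equation}\label{front}
s(t)^2\le\big(1+\|u(t_0)\|_{L^\infty}\big)s(t_0)^2+2\int_{t_0}^tu(t',0)\,\dee t',\qquad 0\le t_0\le t<T.
\end{equation}

\begin{lemma}\label{grad}
For $0\le t_0\le t_1<T$ we have
$N(t_1)\le\max\{N(t_0),\,\max_{[t_0,t_1]}u(\cdot,0)^p\}$.
\end{lemma}

\begin{proof}
Denote the right-hand side by $M$, let $\eta>0$, and put
$$
Z(t,x,x'):=u(t,x)-u(t,x')-(M+\eta)|x-x'|-\eta(t-t_0)
$$
for $t\in[t_0,t_1]$ and $x,x'\in[0,s(t)]$. Suppose that $Z$ has a positive maximum.
At the maximum point we have $t>t_0$, $x\ne x'$, and $x\ne s(t)$. Also $x'\neq s(t)$ by Proposition~\ref{local}~(4).
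Since $|u_x(t,0)|\le M$, we have $Z_x>0$ if $x=0$ and $Z_{x'}>0$ if $x'=0$.
So $x$ and $x'$ are interior points, and $0\le Z_t=Z_{xx}+Z_{x'x'}-\eta<0$, which is absurd.
Hence $Z\le0$, and we let $\eta\to0$.
\end{proof}

We next introduce the rescaled variables
$$
\tau:=\int_0^t\frac{\dee t'}{s(t')^2},\qquad \rho(\tau):=s(t)^m,\qquad \eps(\tau):=\frac1{\rho(\tau)},\qquad
U(\tau,y):=s(t)^mu(t,s(t)y).
$$
Since $mp=m+1$, problem \eqref{P} becomes
\begin{equation}\tag{R}\label{R}
\left\{
\begin{array}{l}
U_\tau=U_{yy}+\eps B(U)\quad\mbox{for $0<y<1$},\qquad \eps'=m\eps^2U_y(\tau,1),\\[3pt]
-U_y(\tau,0)=U(\tau,0)^p,\qquad U(\tau,1)=0,
\end{array}
\right.
\end{equation}
where $B(v):=-v'(1)(mv+yv')$ is a bounded quadratic map from $C^1([0,1])$ to $C([0,1])$. We also have
\begin{equation}\label{rho}
\rho'(\tau)=-mU_y(\tau,1)=m\,s(t)^{m+1}s'(t),\qquad \frac{\dee t}{\dee\tau}=\rho^{2p-2}.
\end{equation}
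Put $\Phi(y):=1-y$. Then $(U,\eps)=(\Phi,0)$ is an equilibrium of \eqref{R}.
By a \emph{solution of} \eqref{R} we mean either this equilibrium or a rescaled solution of \eqref{P}, possibly translated in $\tau$.

Let $X$ be the space of Lipschitz functions on $[0,1]$ vanishing at $y=1$, with the norm
$$
\|v\|:=\|v'\|_{L^\infty(0,1)}.
$$
Thus $|v|\le\|v\|\Phi$ for $v\in X$, and $\|U(\tau)\|=s(t)^{m+1}N(t)$.
A solution of \eqref{R} can be continued as long as $\tau$ and $\|U\|$ stay bounded, because $\rho$, $t$, and $u(t,0)$ then stay bounded.

In the linear problems below, solutions are continuous for $\tau\ge\tau_0$ and smooth for $\tau>\tau_0$.
Their $y$-derivatives and the data $f$, $g$ are bounded on bounded time intervals.

\begin{lemma}\label{heat}
Let $v_\tau=v_{yy}+f$, $-v_y(\tau,0)=g(\tau)$, and $v(\tau,1)=0$ for $\tau>\tau_0$. Then
\begin{equation}\label{heat1}
\|v(\tau)\|\le\|v(\tau_0)\|+\sup_{(\tau_0,\tau]}|g|+\int_{\tau_0}^\tau(\tau-\sigma)^{-\frac12}\|f(\sigma)\|_{L^\infty}\,\dee\sigma.
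\end{equation}
If $\tau\le\tau_0+1$, then also
\begin{equation}\label{heat2}
|v(\tau,0)|\le\|v(\tau_0)\|+C(\tau-\tau_0)^{\frac12}\sup_{(\tau_0,\tau]}\big(\|f\|_{L^\infty}+|g|\big).
\end{equation}
\end{lemma}

\begin{proof}
Extend $f$ to $y\in\mathbb R$, evenly about $0$ and oddly about $1$, and let $v_1$ be its heat potential.
The last term of \eqref{heat1} bounds $\|v_1(\tau)\|$.
After reflection about $y=1$, the function $(v-v_1)_y$ is a bounded solution of the heat equation in $0<y<2$.
Its lateral values are $-g$, and its initial value, attained weakly, is $v_y(\tau_0)$.
The maximum principle gives \eqref{heat1}.
For \eqref{heat2}, compare $\pm v$ with
\[
\|v(\tau_0)\|+(\tau-\tau_0)\sup\|f\|_{L^\infty}+\sup|g|\int_0^{\tau-\tau_0}(\pi\sigma)^{-\frac12}e^{-y^2/4\sigma}\,\dee\sigma.\qedhere
\]
\end{proof}

\begin{lemma}\label{dep}
{\rm(1)} Let $(U,\eps)$ solve \eqref{R} on $[\tau_0,\tau_1]$, with $\|U\|+\eps\le K$ and $\tau_1-\tau_0\le K$.
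Let $(\tilde U,\tilde\eps)$ be another solution, defined at $\tau_0$, and put $Z:=\|\tilde U-U\|+|\tilde\eps-\eps|$.
There exists $C=C(p,K)$ such that, if $Z(\tau_0)\le1/C$, then $\tilde U$ exists on $[\tau_0,\tau_1]$ and $Z\le CZ(\tau_0)$ there.

{\rm(2)} If $U_\mu$ exists on $[0,\tau_1]$, then $(U_\lambda(\tau_1)-U_\mu(\tau_1))/(\lambda-\mu)$ converges in $X$ as $\lambda\to\mu$.
\end{lemma}

\begin{proof}
(1) Let $Z(\tau_0)\le1$. By Lemma~\ref{grad}, $\|\tilde U\|<(K+1)^p+1$ for $\tau$ near $\tau_0$.
As long as this bound holds, $v:=\tilde U-U$ satisfies the assumptions of Lemma~\ref{heat}, and
\begin{equation}\label{depbounds}
\|f\|_{L^\infty}+|(\tilde\eps-\eps)'|\le CZ,\qquad |g(\tau)|\le C|v(\tau,0)|.
\end{equation}
Let $\bar Z$ be the supremum of $Z$ over such $\tau\le\tau_0+\theta$, where $\theta\le1$.
By \eqref{heat2} we have $|g|\le CZ(\tau_0)+C\theta^{1/2}\bar Z$.
Then \eqref{heat1} gives $\bar Z\le CZ(\tau_0)+C\theta^{1/2}\bar Z$.
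Fixing $\theta$ small and iterating, we obtain $Z\le CZ(\tau_0)$.
If $Z(\tau_0)$ is small, the bound on $\|\tilde U\|$ therefore persists up to $\tau_1$.

(2) By (1), the difference quotients of $(U_\lambda,\eps_\lambda)$ at $\mu$ are bounded on $[0,\tau_1]$. They all have the same initial value.
The nonlinearities in \eqref{R} are $C^1$, so the difference of the quotients for $\lambda$ and $\lambda'$
satisfies \eqref{depbounds} with an additional term that is $o(1)$ as $\lambda,\lambda'\to\mu$.
The argument for (1) shows that this difference is $o(1)$.
\end{proof}

Finally, we consider the linearization of \eqref{R} at $\Phi$:
\begin{equation}\tag{L}\label{L}
w_\tau=w_{yy}+f,\qquad -w_y(\tau,0)=pw(\tau,0)+g(\tau),\qquad w(\tau,1)=0.
\end{equation}
The self-adjoint problem $v''=\mu v$, $-v'(0)=pv(0)$, $v(1)=0$ can be solved explicitly.
Its largest eigenvalue is $\kappa^2$, with eigenfunction
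$$
\psi(y):=\sinh\kappa(1-y)\ge\kappa\Phi(y),
$$
and the next one is $-\omega^2$. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(0,1)$.
From $\kappa\cosh\kappa=p\sinh\kappa$ we obtain
\begin{equation}\label{psinorm}
\psi(0)^2=\frac{\kappa^2}{p^2-\kappa^2},\qquad \langle\psi,\psi\rangle=\frac{\kappa^2-p(p-1)}{2(p^2-\kappa^2)}.
\end{equation}
For a solution of \eqref{L} we write
$$
\alpha:=\frac{\langle w,\psi\rangle}{\langle\psi,\psi\rangle},\qquad w^\perp:=w-\alpha\psi,\qquad h(\tau):=\|f(\tau)\|_{L^\infty}+|g(\tau)|.
$$
Integration by parts gives
\begin{equation}\label{alpha}
\alpha'=\kappa^2\alpha+\frac{\langle f,\psi\rangle+g\psi(0)}{\langle\psi,\psi\rangle}=\kappa^2\alpha+O(h).
\end{equation}

\begin{lemma}\label{lin}
Let $0<\nu<\omega^2$, and let $w$ solve \eqref{L} for $\tau>\tau_0$. Then, with $C=C(p,\nu)$,
\begin{equation}\label{stable}
\|w^\perp(\tau)\|\le Ce^{-\nu(\tau-\tau_0)}\|w(\tau_0)\|+C\sup_{\tau_0<\sigma\le\tau}e^{-\nu(\tau-\sigma)}h(\sigma).
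\end{equation}
Suppose in addition that $w$ is bounded on $[\tau_0,\infty)$.
Let $\chi>0$ be nondecreasing on $[\tau_0,\infty)$, with $e^{-\nu\tau}\chi$ nonincreasing. Then
\begin{equation}\label{weighted}
\sup_{\tau>\tau_0}\chi\|w\|\le C\chi(\tau_0)\|w(\tau_0)\|+C\sup_{\tau>\tau_0}\chi h.
\end{equation}
\end{lemma}

\begin{proof}
We may take $\tau_0=0$. Fix $\tau$ and put $G:=\|w(0)\|+\sup_{(0,\tau]}e^{\nu\sigma}h(\sigma)$.
The function $v:=w^\perp$ solves \eqref{L} with $f$ replaced by some $f^\perp$ satisfying $\|f^\perp\|_{L^\infty}\le Ch$.
Since $v\perp\psi$,
$$
Q:=\|v_y\|_{L^2}^2-pv(\cdot,0)^2\ge\omega^2\|v\|_{L^2}^2.
$$
Together with $v(\cdot,0)^2\le2\|v\|_{L^2}\|v_y\|_{L^2}$, this gives $\|v_y\|_{L^2}^2\le CQ$.
Fix $\nu'\in(\nu,\omega^2)$. Then
$$
\tfrac12\big(\|v\|_{L^2}^2\big)'\le-Q+ChQ^{1/2}\le-\nu'\|v\|_{L^2}^2+Ch^2,
$$
so that $e^{\nu\sigma}\|v(\sigma)\|_{L^2}\le CG$ on $[0,\tau]$.
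Now apply \eqref{heat1} to $e^{\nu'\sigma}v(\sigma)$.
Its source is $e^{\nu'\sigma}(f^\perp+\nu'v)$ and its flux is $e^{\nu'\sigma}(pv(\sigma,0)+g)$. Since $\nu'>\nu$, we obtain
$$
\sup_{[0,\tau]}e^{\nu\sigma}\|v(\sigma)\|\le CG+C\sup_{[0,\tau]}e^{\nu\sigma}\|v(\sigma)\|_{L^\infty}.
$$
The inequality $\|v\|_{L^\infty}\le\eta\|v\|+C_\eta\|v\|_{L^2}$, with $\eta$ small, yields \eqref{stable}.

For \eqref{weighted} we may assume that $\chi h$ is bounded.
As $\alpha$ is bounded, \eqref{alpha} gives
$$
|\alpha(\tau)|\le C\int_\tau^\infty e^{-\kappa^2(\sigma-\tau)}h(\sigma)\,\dee\sigma\le\frac{C}{\chi(\tau)}\sup\chi h.
$$
The bound for $w^\perp$ follows from \eqref{stable}, because $e^{-\nu(\tau-\sigma)}\chi(\tau)\le\chi(\sigma)$ for $\sigma\le\tau$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Criteria for finite-time blow-up}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The main result of this section is the following criterion.

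\begin{proposition}\label{crit}
{\rm(1)} Suppose that $a:=u(t_0,0)$ satisfies $a^p\ge N(t_0)$ for some $t_0\in[0,T)$. Then $T<\infty$.
If moreover $s(t_0)\ge2a^{1-p}$, then $T-t_0\le Ca^{-2(p-1)}$ with $C=C(p)$.

{\rm(2)} If $T=\infty$, then $N$ is nonincreasing, and $u(t,0)^p<N(t)$ for all $t\ge0$.
\end{proposition}

Its proof uses an explicit subsolution.

\begin{lemma}\label{sub}
Let $\theta>1$ and $0<R\le s(t_0)$. If $u(t_0,x)\ge\theta R^{-m}(1-x/R)$ on $[0,R]$, then $T-t_0\le CR^2$ with $C=C(p,\theta)$.
\end{lemma}

\begin{proof}
The solution of $R^2k'=(p-1)k^2(k-1)$, $k(t_0)=\theta^{p-1}$, is increasing and blows up at a time $t_0+C(p,\theta)R^2$.
Put $z(t,x):=R^{-m}k(t)^m(1-x/R)^{k(t)}$. In $0<x<R$ we have
$$
z_t\le\frac{mk'}kz=\frac{k(k-1)}{R^2}z\le z_{xx}.
$$
Also $-z_x(t,0)=z(t,0)^p$, $z(t,R)=0$, and $z(t_0)\le u(t_0)$.
Hence $u\ge z$ on $[0,R]$ as long as both functions exist.
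\end{proof}

\begin{proof}[Proof of Proposition~\ref{crit}]
(1) Put $R:=a^{1-p}$, so that $a=R^{-m}$. The assumption gives
$$
u(t_0,x)\ge a-a^px=a(1-x/R),
$$
and in particular $s(t_0)\ge R$.
The right-hand side is a stationary solution of the equation and of the boundary condition at $x=0$.
Thus $u(t,x)\ge a(1-x/R)$ on $[0,R]$ for all $t\ge t_0$.
For $t>t_0$ we have $u(t,R)>0$. By the strong maximum principle and Hopf's lemma, the inequality is then strict on $[0,R]$.
So Lemma~\ref{sub} applies with some $\theta>1$.

Now let $s(t_0)\ge2R$. Let $Z(\sigma,y)$ solve the heat equation in $0<y<2$ with
$-Z_y(\sigma,0)=1$, $Z(\sigma,2)=0$, and $Z(0,y)=(1-y)_+$.
Since $u(t,0)\ge a$, we have $u(t,x)\ge aZ((t-t_0)/R^2,x/R)$.
As $Z\to2-y$ uniformly, there is an absolute constant $\sigma_0$ with $Z(\sigma_0,y)\ge\frac32(1-y)$ on $[0,1]$.
Either $T\le t_0+\sigma_0R^2$, or Lemma~\ref{sub} applies at that time with $\theta=3/2$.

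(2) By (1), $u(t,0)^p<N(t)$ for all $t$. Let $t_0<t_1$.
If $\max_{[t_0,t_1]}u(\cdot,0)^p>N(t_0)$, then Lemma~\ref{grad} gives $N(t)\le u(t,0)^p$ at a maximum point $t$, a contradiction.
Hence $N(t_1)\le N(t_0)$, again by Lemma~\ref{grad}.
\end{proof}

For Theorem~\ref{T3} we need estimates up to the blow-up time that are uniform over a family of solutions.
For the blow-up rate and the localization of a single solution, see \cite{FQ,HY} and \cite[Theorem~1.1]{AI}.

\begin{proposition}\label{uniform}
Suppose that $R:=s(t_0)\ge1$, $R^{m+1}N(t_0)\le K$, and $T-t_0\le KR^2$. Then, with $C=C(p,K)$,
$$
N(t)\le C(T-t)^{-\frac{m+1}2},\qquad s'(t)\le CR^{-m-1},\qquad s(t)\le CR\qquad\mbox{for $t_0<t<T$}.
$$
\end{proposition}

\begin{proof}
Let $a:=\max_{[t_0,t]}u(\cdot,0)=u(t_1,0)$.
If $a^p\ge N(t_0)$ and $R\ge2a^{1-p}$, then Lemma~\ref{grad} and Proposition~\ref{crit} give $T-t\le T-t_1\le Ca^{-2(p-1)}$.
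Otherwise $a\le CR^{-m}$. In both cases $a\le C(T-t)^{-m/2}$, and the bound for $N$ follows from Lemma~\ref{grad}.

Comparison with the Dirichlet problem on the half-line now gives
$$
u(t,x)\le KR^{-m}+C\int_0^\infty x\sigma^{-\frac32}e^{-x^2/4\sigma}\sigma^{-\frac m2}\,\dee\sigma\le KR^{-m}+Cx^{-m}.
$$
Hence $u(t,R/2)\le CR^{-m}$.
For large $M=M(p,K)$, the supersolution $MR^{-m-1}(s(t)-x)$ therefore dominates $u$ in $R/2\le x\le s(t)$.
This gives $s'\le MR^{-m-1}$, and then $s\le R+MKR^{1-m}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large-time behavior of global-in-time solutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We begin with two conditions for a solution to be fast. The first is \cite[Proposition~4.4]{AI}; one argument gives both.

\begin{lemma}\label{fast}
{\rm(1)} There exists $\delta_0>0$ such that the solution is fast if
$\|u(t_0)\|_{L^\infty}\le\delta_0\min\{1,s(t_0)^{-m}\}$ for some $t_0$.

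{\rm(2)} Let $0<\theta<1$. If $U(\tau_0)\le\theta\Phi$ and $\rho(\tau_0)$ is sufficiently large in terms of $p$ and $\theta$, then the solution is fast and
$$
0\le S^m-\rho(\tau)\le Ce^{-c(\tau-\tau_0)}\quad\mbox{for $\tau\ge\tau_0$},
$$
where $C$ and $c$ depend only on $p$ and $\theta$.
\end{lemma}

\begin{proof}
Write $s_1:=s(t_0)$, where in (2) the time $t_0$ corresponds to $\tau_0$.
Suppose that $k\in(0,1)$, $R>s_1$, and $a>0$ satisfy
\begin{equation}\label{superc}
u(t_0)\le a\Big(1-\frac xR\Big)^k\ \mbox{ on $[0,s_1]$},\qquad a^{p-1}R\le k,\qquad (1+a)s_1^2+\frac{2aR^2}{k(1-k)}<R^2.
\end{equation}
The function $z:=ae^{-k(1-k)(t-t_0)/R^2}(1-x/R)^k$ satisfies $z_t\ge z_{xx}$ and $-z_x(t,0)\ge z(t,0)^p$.
So $u\le z$ as long as $s(t)<R$. By \eqref{front} and \eqref{superc}, $s$ never reaches $R$. Hence the solution is fast.

For (1), take $k=1/2$, $R=2s_1$, and $a=2\|u(t_0)\|_{L^\infty}$.
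For (2), fix $k\in(\theta^{p-1},1)$ and take $R=k\theta^{1-p}s_1$ and $a=\theta s_1^{-m}$.
In the latter case, \eqref{front} applied on $[t,\infty)$ gives
$$
S^2\le s(t)^2\big(1+Cs_1^{-m}e^{-c(t-t_0)/s_1^2}\big).
$$
Since $s(t)\le Cs_1$ and $(t-t_0)/s_1^2\ge\tau-\tau_0$, the estimate follows.
\end{proof}

\begin{lemma}\label{decay}
Every global solution is fast or slow. Moreover, $\|u(t)\|_{L^\infty}\to0$ and $\tau\to\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By Proposition~\ref{crit}, $u(t,0)^p\le N(0)$, so $u$ is bounded by the maximum principle.
Then \eqref{front} gives $s^2\le C(1+t)$, and hence $\tau\to\infty$.
Also $E$ is bounded below, so $\int_1^\infty\|u_{xx}\|_{L^2}^2\,\dee t<\infty$.
Comparing $u_x$ with its mean value over $(0,s)$, or over an interval of length $R\le s$, we obtain
\begin{equation}\label{interp}
N\le\frac{u(t,0)}{s}+s^{\frac12}\|u_{xx}\|_{L^2},\qquad
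N\le\frac{\|u\|_{L^\infty}}R+R^{\frac12}\|u_{xx}\|_{L^2}.
\end{equation}
If $S<\infty$, then $\int_0^\infty u(t,0)\,\dee t<\infty$ by \eqref{moment}.
The first inequality in \eqref{interp} and the monotonicity of $N$ give $N\to0$, so the solution is fast by Lemma~\ref{fast}.

If $S=\infty$, the second inequality gives $N\to0$, and hence $u(t,0)\to0$.
Given $\eta>0$, choose $t_0$ with $u(t,0)\le\eta$ for $t\ge t_0$.
Comparison with the Cauchy problem gives $u\le\eta+(t-t_0)^{-1/2}\|u(t_0)\|_{L^1}$. Thus $\|u(t)\|_{L^\infty}\to0$.
\end{proof}

The next proposition is the key estimate for slow solutions.

\begin{proposition}\label{bound}
For every slow solution, $\sup_{\tau\ge0}\|U(\tau)\|<\infty$.
\end{proposition}

\begin{proof}
Put $A(t):=s(t)^{m+1}N(t)=\|U(\tau)\|$ and $t^+:=t+33s(t)^2$.
By \eqref{front} and Lemma~\ref{decay}, there exists $t_0>0$ such that
\begin{equation}\label{slowvar}
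s(t^+)^{m+1}\le\tfrac32s(t)^{m+1}\quad\mbox{for $t\ge t_0$}.
\end{equation}
We claim that $N(t^+)\le N(t)/2$ whenever $t\ge t_0$ and $A(t)\ge2^{m+2}$.

Suppose not. Then $N\ge N(t)/2$ and $A\ge2^{m+1}$ on $[t,t^+]$. On this interval, Proposition~\ref{crit} gives
\begin{equation}\label{wall}
\frac{u(\cdot,0)}s\le\frac{N^{1/p}}s=NA^{-\frac1{m+1}}\le\frac N2.
\end{equation}
By \eqref{interp} and \eqref{slowvar}, it follows that $\|u_{xx}\|_{L^2}^2\ge N^2/(4s)\ge N(t)^2/(32s(t))$ on $[t,t^+]$. Therefore
$$
E(t)-E(t^+)\ge\tfrac{33}{32}N(t)^2s(t).
$$
On the other hand, $E(t)\le\frac12N(t)^2s(t)$, and
$-E(t^+)\le\frac12N(t)^{1+1/p}\le\frac14N(t)^2s(t)$ by \eqref{wall}.
This contradiction proves the claim.

Let $t_{n+1}:=t_n^+$. By \eqref{slowvar} and the monotonicity of $N$, we have $A\le\frac32A(t_n)$ on $[t_n,t_{n+1}]$.
By the claim, $A(t_{n+1})\le\frac34A(t_n)$ if $A(t_n)\ge2^{m+2}$. Since $t_n\to\infty$, $A$ is bounded.
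\end{proof}

\begin{proposition}\label{conv}
For every slow solution, $\|U(\tau)-\Phi\|\to0$ as $\tau\to\infty$.
Consequently, $\rho(\tau)\sim m\tau$ and $s(t)\sim\ell(t)$.
\end{proposition}

\begin{proof}
Put $D(\tau):=\|U_{yy}(\tau)\|_{L^2}$ and $a:=U(\tau,0)$, and let $\tau$ be so large that $s\ge1$. We first show that
\begin{equation}\label{coerc}
\|U-\Phi\|\le CD.
\end{equation}
The mean value of $U_y$ is $-a$. Hence $\|U-a\Phi\|\le D$, and in particular $|a^p-a|\le D$.
By Lemma~\ref{fast}~(1), $\delta_0<\|U\|_{L^\infty}\le a+D$.
If $D\le\delta_0/2$, then $\delta_0/2\le a\le C$, so $|a-1|\le CD$ and \eqref{coerc} holds.
If $D>\delta_0/2$, then \eqref{coerc} follows from Proposition~\ref{bound}.

Let $\mathcal E(U):=\frac12\|U_y\|_{L^2}^2-a^{p+1}/(p+1)=s^{2m+1}E$, and put $F:=\mathcal E(U)-\mathcal E(\Phi)$. Then
$$
F=\frac12\|(U-\Phi)_y\|_{L^2}^2-\left(\frac{a^{p+1}-1}{p+1}-(a-1)\right).
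$$
So $F$ is bounded, and $|F|\le C\|U-\Phi\|^2\le CD^2$.
Since $ss'=-\eps U_y(\tau,1)=O(\eps)$, the energy identity gives
\begin{equation}\label{Fineq}
\frac{\dee F}{\dee\tau}\le-D^2+(2m+1)ss'\mathcal E(U)\le-D^2+C\eps\le-c|F|+C\eps.
\end{equation}
Let $\eta>0$. For large $\tau$ we have $\dee F/\dee\tau\le-c\eta/2$ wherever $|F|\ge\eta$.
Hence $F\le\eta$ eventually. If $F\le-\eta$ at some large time, then $F\to-\infty$, which is impossible.
Thus $F\to0$, and \eqref{Fineq} gives $\int_{\tau-1}^\tau D^2\,\dee\sigma\to0$.

By \eqref{coerc}, there are $\sigma\in[\tau-1,\tau]$ with $\|U(\sigma)-\Phi\|\to0$ as $\tau\to\infty$.
Lemma~\ref{dep}~(1), applied to $(\Phi,0)$ on $[\sigma,\tau]$, shows that $\|U(\tau)-\Phi\|\to0$.
Finally, \eqref{rho} gives $\rho'\to m$ and $s^{m+1}s'\to1$.
\end{proof}

We now show that ordered solutions separate exponentially in $\tau$.

\begin{lemma}\label{sep}
Let $(s,u)$ and $(\tilde s,\tilde u)$ be solutions with $s_0\le\tilde s_0$ and $\varphi\le\tilde\varphi$.
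Let $\tau$ and $U$ be the rescaled variables of $(s,u)$. Put $k:=(p+1)/2$ and
$$
I:=\int_0^{s(t)}(\tilde u-u)(t,x)\Big(1-\frac x{s(t)}\Big)^k\,\dee x.
$$
Then $\dee I/\dee\tau\ge k(k-1)I$ at every time $t\in(0,\tilde T)$ at which $pU(\tau,0)^{p-1}\ge k$.
\end{lemma}

\begin{proof}
Put $v:=\tilde u-u\ge0$ and $\phi:=(1-x/s)^k$.
Then $\phi=\phi_x=0$ at $x=s$, $\phi_t\ge0$, and $\phi_{xx}$ is integrable with $\phi_{xx}\ge k(k-1)s^{-2}\phi$.
By convexity, $-v_x(t,0)\ge pu(t,0)^{p-1}v(t,0)\ge kv(t,0)/s$. Hence
\[
\frac{\dee I}{\dee t}\ge-v_x(t,0)-\frac ksv(t,0)+\int_0^sv\phi_{xx}\,\dee x\ge\frac{k(k-1)}{s^2}I.\qedhere
\]
\end{proof}

\begin{proposition}\label{unordered}
Let $(s,u)$ and $(\tilde s,\tilde u)$ be distinct solutions with $s_0\le\tilde s_0$ and $\varphi\le\tilde\varphi$.
If $(s,u)$ is slow, then $(\tilde s,\tilde u)$ blows up. If $(\tilde s,\tilde u)$ is slow, then $(s,u)$ is fast.
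\end{proposition}

\begin{proof}
Suppose that $(s,u)$ is slow and $\tilde T=\infty$. The strong maximum principle gives $I>0$ for $t>0$.
By Proposition~\ref{conv} and Lemma~\ref{sep}, $I$ grows exponentially in $\tau$.
But $I\le s\|\tilde u\|_{L^\infty}\le C\tau^{p-1}$ for large $\tau$, a contradiction.
The second assertion follows from the first, Proposition~\ref{local}~(2), and Lemma~\ref{decay}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{T1}--\ref{T3}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $z$ solve the heat equation in $0<x<s_0$ with $z_x(t,0)=z(t,s_0)=0$ and $z(0)=\varphi$.
It is positive for $t>0$ and $0\le x<s_0$. By comparison, as long as the solutions exist,
\begin{equation}\label{linlow}
u_\lambda\ge\lambda z,\qquad u_\lambda-u_\mu\ge(\lambda-\mu)z\qquad\mbox{on $[0,s_0]$, for $\lambda>\mu>0$}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
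Let $\Lambda_f$ and $\Lambda_b$ be the sets of $\lambda>0$ for which the solution is fast and blows up, respectively.
By Lemma~\ref{fast}~(1), $\Lambda_f$ contains all small $\lambda$.
A fast solution satisfies the condition of that lemma with strict inequality at some time, so $\Lambda_f$ is open by Lemma~\ref{dep}.

By Propositions~\ref{local}~(1) and~\ref{crit}~(2), $\lambda\in\Lambda_b$ if and only if
$u_\lambda(t,0)^p>\lambda\|\varphi'\|_{L^\infty}$ for some $t$. So $\Lambda_b$ is open as well.
If $\lambda\notin\Lambda_b$, then \eqref{linlow} gives $(\lambda z(1,0))^p\le\lambda\|\varphi'\|_{L^\infty}$. Hence $\Lambda_b$ contains all large $\lambda$.

Since $(0,\infty)$ is connected, some $\lambda_*$ belongs to neither set. The corresponding solution is slow by Lemma~\ref{decay}.
Assertion (2) follows from Proposition~\ref{conv}, and assertions (1) and (3) from Proposition~\ref{unordered}.
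\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(1) Let $\Phi_0=\Phi$. We choose $\Phi_j\in X$ so that, for every $n$, the function $P(\eps,y):=\sum_{j=0}^n\eps^j\Phi_j(y)$ satisfies
\begin{align*}
m\eps^2P_y(\eps,1)P_\eps-P_{yy}-\eps B(P)&=O(\eps^{n+1}),\\
P_y(\eps,0)+P(\eps,0)^p&=O(\eps^{n+1}).
\end{align*}
At order $\eps^j$, $j\ge1$, these conditions read
$$
\Phi_j''=F_j,\qquad \Phi_j'(0)+p\Phi_j(0)=G_j,\qquad \Phi_j(1)=0,
$$
where the polynomial $F_j$ and the number $G_j$ are determined by $\Phi_0,\dots,\Phi_{j-1}$.
Since $p\ne1$, there is a unique solution, and it is a polynomial.
For $j=1$ we have $F_1=1-(m+1)(1-y)$ and $G_1=0$. This gives the stated $\Phi_1$, for which
\begin{equation}\label{Phi1}
\Phi_1'(1)=c_*,\qquad \Phi_1(0)=\frac{m(1-2m)}6.
\end{equation}

For large $\tau$, the function $w:=U-P(\eps(\tau),\cdot)$ solves \eqref{L} with
\begin{align*}
f&=\eps\big(B(U)-B(P)\big)-m\eps^2w_y(\tau,1)P_\eps+O(\eps^{n+1}),\\
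g&=U(\tau,0)^p-P(\eps,0)^p-pw(\tau,0)+O(\eps^{n+1}).
\end{align*}
By Proposition~\ref{conv}, $\|w\|$ is bounded and $h\le o(1)\|w\|+C\tau^{-n-1}$ as $\tau\to\infty$.
We apply \eqref{weighted} with $\nu=1$ and $\chi=\min\{\tau^{n+1},J\}$, where $J>0$.
If $\tau_0$ is large, the term $o(1)\|w\|$ is absorbed by the left-hand side, and $\sup\chi\|w\|\le C$ uniformly in $J$.
Letting $J\to\infty$, we obtain \eqref{expansion}.

For $n=1$, \eqref{expansion} and \eqref{rho} give
\begin{equation}\label{speed}
\frac{\rho'(\tau)}m=s(t)^{m+1}s'(t)=1-c_*\eps+O(\eps^2).
\end{equation}
Integrating $\dee t/\dee s$, we find
\begin{equation}\label{time}
t=\frac{s^{m+2}}{m+2}+\Big(\frac{c_*}2+o(1)\Big)s^2=\frac{\rho^{2p-1}}{m+2}+\Big(\frac{c_*}2+o(1)\Big)\rho^{2p-2},
\end{equation}
which implies \eqref{twoterm}.

\medskip
(2) By \eqref{speed}, the derivative of $\rho+c_*\log\rho-m\tau$ is $O(\tau^{-2})$, so this function has a finite limit.
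Translate $(\tilde U,\tilde\rho)$ in $\tau$ so that the two solutions have the same limit.
Then $r:=\rho-\tilde\rho\to0$ and $|\eps-\tilde\eps|\le C\tau^{-2}|r|$.
By (1), $w:=U-\tilde U$ satisfies $\|w\|=O(\tau^{-2})$. It solves \eqref{L}, and
$$
h\le o(1)\|w\|+C\tau^{-2}|r|,\qquad |r(\tau)|\le m\int_\tau^\infty\|w\|\,\dee\sigma.
$$
Let $0<\nu<\omega^2$ and $\tau_0\ge2/\nu$. Put $\chi:=\min\{e^{\nu\tau},J\tau^2\}$ and $M_J:=\sup_{\tau>\tau_0}\chi\|w\|<\infty$.
Since $\chi/\tau^2$ is nondecreasing, $\chi|r|\le m\tau M_J$.
If $\tau_0$ is large, then \eqref{weighted} gives
$M_J\le Ce^{\nu\tau_0}\|w(\tau_0)\|+\frac12M_J$ for all $J$. Hence
$$
\|w\|+|r|=O(e^{-\nu\tau})\quad\mbox{for every $\nu<\omega^2$}.
$$

We return to the original variables. Since $\nu$ is arbitrary, powers of $\tau$ may be absorbed into the exponential.
Let $t(\tau)$ and $\tilde t(\tau)$ be the original times of the two solutions.
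By \eqref{rho}, $\tilde t(\tau)-t(\tau)=t_*+O(e^{-\nu\tau})$ for some $t_*\in\mathbb R$. As $\|U\|$ is bounded, we also have
$$
|s(t(\tau))-\tilde s(\tilde t(\tau))|+\|u(t(\tau))-\tilde u(\tilde t(\tau))\|_{L^\infty}=O(e^{-\nu\tau}).
$$
We may replace $\tilde t(\tau)$ by $t(\tau)+t_*$ here, provided $\tilde s'$ and $\tilde u_t$ are bounded for large times.
For $\tilde s'$ this follows from \eqref{speed}.
For $\tilde u_t$, note that $v:=\tilde U(\cdot+\eta)-\tilde U$, where $0<\eta<1$, solves \eqref{L} with $h\le o(1)\|v\|+C\eta$.
So \eqref{weighted} with $\chi=1$ gives $\|v\|\le C\eta$ for large $\tau$.
Thus $\tilde U_\tau$ is bounded, and so are $\tilde U_{yy}$ and $\tilde u_t=\tilde s^{-m-2}\tilde U_{yy}$.
Since $\tau\sim(p-1)\ell(t)^m$, assertion (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
In this proof, $U$, $\rho$, $\eps$, and $t(\tau)$ refer to the solution with $\lambda=\lambda_*$.
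We have $\rho\asymp1+\tau$ and $\|U-\Phi-\eps\Phi_1\|\le C\eps^2$.
For $\lambda\ne\lambda_*$ close to $\lambda_*$, put
$$
d:=|\lambda-\lambda_*|,\qquad w:=U_\lambda-U,\qquad r:=\rho_\lambda-\rho,\qquad Y(\tau):=\sup_{[0,\tau]}\|w\|.
$$
By Lemma~\ref{dep}, $Y(\tau)\asymp d$ as $d\to0$ for each fixed $\tau$. By \eqref{rho}, $|r|\le m\tau Y$.
As long as $Y$ is below a small fixed constant, we therefore have
\begin{equation}\label{rbound}
|r|\le\rho/2,\qquad |\eps_\lambda-\eps|\le2\eps^2|r|\le C\eps Y.
\end{equation}
The function $w$ solves \eqref{L} with
\begin{equation}\label{fg}
f=\eps_\lambda B(U_\lambda)-\eps B(U),\qquad g=U_\lambda(\tau,0)^p-U(\tau,0)^p-pw(\tau,0).
\end{equation}
Hence, whenever $\eps+Y$ is small,
\begin{equation}\label{hY}
h\le C(\eps+Y)Y.
\end{equation}

\noindent\underline{Step 1.} We show that
\begin{equation}\label{transv}
\lim_{\tau\to\infty}\,\liminf_{\lambda\to\lambda_*}\frac{Y(\tau)}d=\infty.
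\end{equation}
Let $I(\tau)$ be the integral of Lemma~\ref{sep} for the ordered pair of solutions with parameters $\lambda$ and $\lambda_*$.
Fix $\tau'\ge1$ such that $pU(\cdot,0)^{p-1}>k$ on $[\tau',\infty)$. By \eqref{linlow}, $I(\tau')\ge cd$.
For each fixed $\tau>\tau'$ and all sufficiently small $d$, Lemmas~\ref{dep} and~\ref{sep} give
$$
I(\tau)\ge cd\,e^{k(k-1)(\tau-\tau')}.
$$
Let $\underline t$ and $\bar t$ be the original times at which the smaller and the larger solution reach the rescaled time $\tau$.
Let $\underline H$ and $\bar H$ be their functions $H$.
Since the free boundaries are ordered, $\underline t\le\bar t$. Since $\bar H$ is increasing,
$$
I(\tau)\le\bar H(\underline t)-\underline H(\underline t)\le\bar H(\bar t)-\underline H(\underline t).
$$
In the rescaled variables, $H=\rho^{p-1}+\rho^{p-2}\int_0^1U\,\dee y$.
So the right-hand side is at most $C\rho^{p-2}(|r|+\|w\|)\le C\tau^{p-1}Y(\tau)$.
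The constants $c$ and $C$ do not depend on $\tau$, and \eqref{transv} follows.

\medskip
\noindent\underline{Step 2.} We follow $U_\lambda$ until it leaves a neighborhood of $\Phi$.
Let $\delta>0$ be small, and choose $\tau_0>0$ with $\eps(\tau_0)\le\delta$.
In this step, $C$ and $c$ are independent of $\delta$ and $\lambda$.
Let $\tau_1>\tau_0$ be the first time at which $Y=Y(\tau_0)/\delta$.
By \eqref{transv}, $\tau_1$ exists and stays bounded as $d\to0$.
Let $\tau_2$ be the supremum of the times up to which $U_\lambda$ exists and $Y<\delta$.
By Lemma~\ref{dep}, $\tau_2\to\infty$ as $d\to0$.

From \eqref{hY}, \eqref{alpha}, and \eqref{stable} we obtain
\begin{equation}\label{cone}
\|w^\perp\|+|\alpha'-\kappa^2\alpha|\le CY(\tau_0)+C\delta Y\le C\delta Y\quad\mbox{on $[\tau_1,\tau_2)$}.
\end{equation}
By the choice of $\tau_1$, we have $Y(\tau)=\max_{[\tau_1,\tau]}\|w\|$.
For small $\delta$, \eqref{cone} then gives $Y(\tau)\le2\|\psi\|\max_{[\tau_1,\tau]}|\alpha|$.
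Consequently, $|\alpha|'\ge\kappa^2|\alpha|/2>0$ at every $\tau$ at which $|\alpha(\tau)|=\max_{[\tau_1,\tau]}|\alpha|$.
This is the case at $\tau_1$, and hence it remains so. Therefore
\begin{equation}\label{growth}
cY\le|\alpha|\le CY,\qquad |\alpha|'\ge\tfrac12\kappa^2|\alpha|\qquad\mbox{on $[\tau_1,\tau_2)$}.
\end{equation}
It follows that $\tau_2<\infty$ and $Y(\tau_2)=\delta$. At $\tau=\tau_2$ we have
$$
|\alpha|\ge c\delta,\qquad \|U_\lambda-\Phi-\alpha\psi\|\le C\delta^2+C\eps(\tau_2).
$$
Recall that $\psi\ge\kappa\Phi$ and that $|v|\le\|v\|\Phi$ for $v\in X$.
We now fix $\delta$ small enough. Then, for all small $d$,
\begin{equation}\label{exit}
U_\lambda(\tau_2)\ge(1+c\delta)\Phi\quad\mbox{if $\alpha>0$},\qquad
U_\lambda(\tau_2)\le(1-c\delta)\Phi\quad\mbox{if $\alpha<0$}.
\end{equation}
By Lemmas~\ref{sub} and~\ref{fast} and Theorem~\ref{T1}, $\alpha$ has the sign of $\lambda-\lambda_*$.

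\medskip
\noindent\underline{Step 3.} We compute the growth of $\alpha$ on $[\tau_1,\tau_2]$. From now on, constants may depend on $\delta$.
Since $\tau_1$ is bounded, \eqref{growth} and \eqref{rho} give
\begin{equation}\label{ralpha}
|\alpha(\tau_1)|\asymp d,\qquad |r(\tau)|+\int_{\tau_1}^\tau|\alpha|\,\dee\sigma\le C|\alpha(\tau)|.
\end{equation}
We use \eqref{stable} from time $\tau_1$ with $\nu=1$, together with \eqref{hY}.
As $e^{-(\tau-\tau_1)}\le C\eps(\tau)$ and $e^{-(\tau-\sigma)}\eps(\sigma)\le C\eps(\tau)$ for $\sigma\le\tau$, we obtain
\begin{equation}\label{perp}
\|w^\perp\|\le C(\eps+|\alpha|)|\alpha|.
\end{equation}
Inserting \eqref{rbound}, \eqref{ralpha}, and \eqref{perp} into \eqref{fg}, we find
\begin{align*}
f&=\eps\alpha\big[\kappa(m\Phi+y\Phi')+m\psi+y\psi'\big]+O\big((\eps^2+|\alpha|)|\alpha|\big),\\
g&=\eps\alpha\,p(p-1)\Phi_1(0)\psi(0)+O\big((\eps^2+|\alpha|)|\alpha|\big).
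\end{align*}
Integration by parts gives $\langle m\psi+y\psi',\psi\rangle=(m-\frac12)\langle\psi,\psi\rangle$ and
$$
\kappa\langle m\Phi+y\Phi',\psi\rangle=(m+1)\Big(\cosh\kappa-\frac{\sinh\kappa}\kappa\Big)-(\cosh\kappa-1)=1.
$$
Using \eqref{psinorm}, \eqref{Phi1}, and \eqref{beta}, we deduce from \eqref{alpha} that
$$
\frac{\alpha'}\alpha=\kappa^2+(\beta-c_*\kappa^2)\eps+O(\eps^2+|\alpha|).
$$
Put
$$
\Theta(\tau):=\frac{\kappa^2\rho(\tau)+\beta\log\rho(\tau)}m,\qquad
\Gamma_\lambda(\tau):=\log\frac{|\alpha(\tau)|}d-\Theta(\tau).
$$
By \eqref{speed}, $\Theta'=\kappa^2+(\beta-c_*\kappa^2)\eps+O(\eps^2)$. Hence
\begin{equation}\label{Gamma}
|\Gamma_\lambda(\tau)-\Gamma_\lambda(\sigma)|\le C\big(\sigma^{-1}+|\alpha(\tau)|\big)\quad\mbox{for $\tau_1\le\sigma\le\tau\le\tau_2$}.
\end{equation}
For each fixed large $\sigma$, Lemma~\ref{dep}~(2) shows that $\Gamma_\lambda(\sigma)$ has a finite limit as $\lambda\to\lambda_*$.
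By \eqref{Gamma}, these limits converge to some $\gamma\in\mathbb R$ as $\sigma\to\infty$. Using \eqref{Gamma} once more, we conclude that
\begin{equation}\label{law}
\log|\alpha(\tau)|=\Theta(\tau)-L+\gamma+O(|\alpha(\tau)|)+o(1)
\end{equation}
as $\lambda\to\lambda_*$ and $\tau\to\infty$ with $\tau\le\tau_2$. In particular, $\Theta(\tau_2)=L+O(1)$.

\medskip
\noindent\underline{Step 4.} We show that the departing orbits converge.
Fix a small $\eta>0$, and define the large time $\tau_3$ by $\Theta(\tau_3)=L-\gamma+\log\eta$.
Since $\Theta'\to\kappa^2$, the difference $\tau_2-\tau_3$ is positive and bounded. Solving for $\rho(\tau_3)$, we see that
\begin{equation}\label{rho3}
\lim_{\lambda\to\lambda_*}\big(\rho(\tau_3)-\mathcal R(\lambda)\big)\quad\mbox{exists in $\mathbb R$}.
\end{equation}
Put $V_\lambda(\sigma):=U_\lambda(\tau_3+\sigma)$. By \eqref{law} and \eqref{perp},
\begin{equation}\label{V}
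\big\|V_\lambda(\sigma)-\Phi\mp\eta e^{\kappa^2\sigma}\psi\big\|\le C\eta^2e^{2\kappa^2\sigma}+o(1)
\quad\mbox{as $\lambda\to\lambda_*\pm0$},
\end{equation}
locally uniformly for $\sigma\le0$, with $C$ independent of $\eta$.

Let $\lambda$ and $\lambda'$ tend to $\lambda_*$ from the same side, and fix $\sigma_0<0$.
On $[\sigma_0,0]$, the function $v:=V_\lambda-V_{\lambda'}$ solves \eqref{L} with $h\le C\eta\|v\|+o(1)$.
Put $M:=\max_{[\sigma_0,0]}e^{-3\kappa^2\sigma/2}\|v(\sigma)\|$. By \eqref{alpha} and \eqref{stable},
$$
M\le Ce^{-3\kappa^2\sigma_0/2}\|v(\sigma_0)\|+C\eta M+o(1).
$$
For small $\eta$, this and \eqref{V} give $\limsup M\le Ce^{\kappa^2\sigma_0/2}$.
Letting $\sigma_0\to-\infty$, we see that $V_\lambda$ converges in $X$ as $\lambda\to\lambda_*\pm0$, locally uniformly for $\sigma\le0$.

By \eqref{rho},
$$
r(\tau_3)=r(\tau_3+\sigma_0)-m\int_{\sigma_0}^0\big(\partial_yV_\lambda(\sigma,1)+1\big)\,\dee\sigma+o(1).
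$$
By \eqref{ralpha} and \eqref{law}, $\limsup|r(\tau_3+\sigma_0)|\le Ce^{\kappa^2\sigma_0}$. Hence $r(\tau_3)$ also has one-sided limits.

\medskip
\noindent\underline{Step 5.} We treat the remaining time interval.
Let $\sigma_\lambda\in(0,\infty]$ be the maximal existence time of $V_\lambda$. Then
\begin{equation}\label{final}
S_\lambda^m=\rho(\tau_3)+r(\tau_3)+m\int_0^{\sigma_\lambda}|\partial_yV_\lambda(\sigma,1)|\,\dee\sigma.
\end{equation}

Let $\lambda\to\lambda_*-0$. Then $\sigma_\lambda=\infty$.
By \eqref{exit} and Lemma~\ref{fast}~(2), the part of the integral over $(\sigma,\infty)$ is at most $Ce^{-c\sigma}$, uniformly in $\lambda$.
In particular, $s_\lambda$ changes by a bounded factor after $\tau_3$.
As $N$ is nonincreasing, $\|V_\lambda\|$ is uniformly bounded for $\sigma\ge0$.
By Step~4 and Lemma~\ref{dep}~(1), $V_\lambda$ converges in $X$, locally uniformly for $\sigma\ge0$.
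So the integral in \eqref{final} has a limit, and \eqref{rho3} gives the assertion with $b_-$.

Let $\lambda\to\lambda_*+0$. By \eqref{exit}, Lemma~\ref{sub}, and the boundedness of $\tau_2-\tau_3$,
Proposition~\ref{uniform} applies at the time $t_\lambda(\tau_3)$, with $K$ independent of $\lambda$. It gives
$$
\sigma_\lambda\le C,\qquad |\partial_yV_\lambda(\sigma,1)|\le C,\qquad
\|V_\lambda(\sigma)\|\le C(\sigma_\lambda-\sigma)^{-\frac{m+1}2}\quad\mbox{for $0\le\sigma<\sigma_\lambda$}.
$$
Put $\bar\sigma:=\limsup\sigma_\lambda$, and choose $\lambda_n\to\lambda_*+0$ with $\sigma_{\lambda_n}\to\bar\sigma$.
For $0\le\sigma<\bar\sigma$, the $V_{\lambda_n}$ with large $n$ are uniformly bounded in $X$ on $[0,\sigma]$.
By Step~4 and Lemma~\ref{dep}~(1), the whole family $V_\lambda$ then exists on $[0,\sigma]$ for small $d$, and converges there.
Hence $\sigma_\lambda\to\bar\sigma$, and the integral in \eqref{final} has a limit by dominated convergence. This gives the assertion with $b_+$.

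For the blow-up time, note that $\int_0^{\tau_3}|r|\,\dee\tau\le C$ by \eqref{ralpha}. So \eqref{rho} and \eqref{rbound} give
$$
|t_\lambda(\tau_3)-t(\tau_3)|\le C\max_{[0,\tau_3]}\rho^{2p-3}=o\big(\rho(\tau_3)^{2p-2}\big).
$$
After $\tau_3$ we have $\rho_\lambda=\rho(\tau_3)+O(1)$, so that $T_\lambda-t_\lambda(\tau_3)=(\bar\sigma+o(1))\rho(\tau_3)^{2p-2}$.
Combining these relations with \eqref{time}, we obtain
$$
\big((m+2)T_\lambda\big)^{\frac1{2p-1}}=\rho(\tau_3)+m\Big(\frac{c_*}2+\bar\sigma\Big)+o(1).
$$
By \eqref{rho3}, this is the assertion with $b$.

Finally, the comparison of $V_\lambda$ and $V_{\lambda'}$ in Step~4 used only \eqref{V} and $\eps_\lambda\to0$.
It applies equally when they come from two different pairs $(s_0,\varphi)$, with the same small $\eta$.
Hence $\bar\sigma$ and the one-sided limits of $S_\lambda^m-\rho(\tau_3)$ are the same for both pairs.
The limit in \eqref{rho3} is two-sided, so it cancels in $b_+-b_-$ and $b-b_+$. These differences therefore depend only on $p$.
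\end{proof}

\end{document}
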